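\documentclass{article}
\usepackage{latexsym,amssymb,amsmath}
\def\O{\mathcal{O}}
\def\F{\mathcal{F}}
\def\K{\mathcal{K}}
\def\N{\mathcal{N}}
\def\C{\mathbb{C}}
\def\Pic{\mathrm{Pic}}
\def\Hom{\mathrm{Hom}}
\def\tr{\mathrm{tr}}
\def\ep{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\proof}{{\it Proof.}\ }
\newcommand{\qed}{\hfill $\Box$\medskip}

\begin{document}

\title{The subordinate curves of a pencil \\ and the Jacobian locus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C$ be a complex curve with a base-point free pencil of degree $d$, and let $X$ be the curve of divisors of degree $e$ contained in a member of the pencil, $2\le e\le d-2$. Izadi asked when $X$ follows the Jacobian of $C$ in an infinitesimal deformation leaving the Jacobian locus. We show that the Abel-Jacobi map of $X$ can do so only in the classical case $d=4$, which leads to Prym varieties. If $d\ge 5$, the pencil is complete and $C$ is not hyperelliptic, we determine the deformations of all orders: they come from deformations of $C$ with its pencil and from translations. The obstruction is given by a relation among the differentials of $X$, which we attach to each quadric containing the canonical image of $C$.
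\end{abstract}

\section{Introduction}

The subject of this paper is the deformation theory of the curves that a linear pencil determines in a Jacobian. Let $C$ be a smooth connected complex projective curve of genus $g\ge 3$, with canonical sheaf $K$, symmetric powers $C_n$ and Jacobian $(J,\Theta)$. Let $(L,V)$ be a base-point free $g^1_d$ on $C$, and let $2\le e\le d-2$. The \emph{subordinate curve} of degree $e$ of the pencil is
\[
X=X_e(L,V):=\{D\in C_e:\ V\cap H^0(L(-D))\ne 0\}
\]
After choosing $B\in\Pic^e(C)$ we have the Abel-Jacobi map
\[
u:X\longrightarrow J,\qquad u(D)=B^{-1}(D)
\]
The class of $u_*X$ is $\binom{d-2}{e-1}$ times the minimal class $\Theta^{g-1}/(g-1)!$.

Put $U=H^0(K)$. The first order deformations of $(J,\Theta)$ are parametrized by $S^2U^\vee$. Those induced by deformations of $C$ form the annihilator of
\[
I_2:=\ker[S^2U\longrightarrow H^0(K^2)]
\]
and the others are said to \emph{leave the Jacobian locus}. We say that $u$ \emph{deforms along} $\eta\in S^2U^\vee$ if it extends to a morphism $X_\ep\to J_\ep$ over $\C[\ep]$, where $J_\ep$ is the deformation defined by $\eta$ and $X_\ep$ is some flat deformation of $X$.

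By Matsusaka's criterion \cite{Ma} a curve of minimal class cannot follow $J$ to a non-Jacobian. Similar results for the loci $W_e$ are in \cite{De} and \cite{LT}. On the other hand Recillas \cite{Re} showed that for a general $g^1_4$ the curve $X_2$ is a Prym-embedded curve, so that it follows $J$ into the Prym locus. With the aim of producing curves of small class in non-Jacobians, E. Izadi asked for which pencils and for which $e$ the curve $X$ deforms along a direction leaving the Jacobian locus \cite{Iz0,Iz1,Iz2}.

Using translates of $\Theta$ and Green's theorem on quadrics of rank four, she found the following necessary conditions, for $C$ non-hyperelliptic. If $e=2$, then either $d=4$, or $d=5$, $h^0(L)=3$ and $g=4$ \cite{Iz1}. If $3\le e\le g-3$, $2e\le d$, and the pencil satisfies some genericity assumptions, then
\begin{equation}\label{E:iz}
d=2e,\ \ h^0(L)=e \qquad\hbox{or}\qquad d=2e+1,\ \ h^0(L)=e+1
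\end{equation}
(see \cite{Iz2}). She expected (\ref{E:iz}) to be sufficient in most cases \cite[\S 4]{Iz0}, notably for $e=3$ and a pencil contained in a $g^2_6$ on a curve of genus $6\le g\le 10$ \cite{Iz2}. These cases were left open, together with the non-generic pencils and the range $e\ge g-2$. We prove that Recillas' example is the only one.

\begin{theorem}\label{T:main}
Let $(L,V)$ be a base-point free pencil of degree $d\ge 5$ on a curve $C$ of genus $g\ge 3$, and let $2\le e\le d-2$. If $u:X_e(L,V)\to J$ deforms along $\eta\in S^2U^\vee$, then $\eta$ is induced by a first order deformation of $C$.
\end{theorem}

Nothing is assumed about the moduli of $C$, or about the completeness, the ramification or the monodromy of the pencil. In particular $X$ may be singular or reducible.

Izadi works with the subscheme $u(X)\subset J$. When $u$ is an embedding, deforming $u(X)$ is the same as deforming $u$. This happens if $e$ is less than the gonality of $C$, if the pencil is complete, or if $C$ is non-hyperelliptic, $e\le g-1$ and the pencil is general of degree $d\ge g+1$ (Lemma \ref{L:emb}). Thus the case $d=5$ of \cite{Iz1} does not occur, and the curves $X_3$ attached to a $g^2_6$ on a curve of gonality at least four do not have the expected deformations. When $u$ is not an embedding we make no claim about its image, for which the statement can fail (Remarks \ref{R:sharp}).

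For complete pencils we obtain a result valid to all orders.

\begin{theorem}\label{T:complete}
In the situation of Theorem \ref{T:main}, assume that $C$ is not hyperelliptic and that $V=H^0(L)$. Then the natural morphism from the formal deformation space of $(C,L,V,B)$ to that of $(J,\Theta,X\subset J)$ is an isomorphism. In particular the latter is smooth of dimension $3g+2d-5$, and it parametrizes only Jacobians.
\end{theorem}

For $e=2$, a fixed Petri curve and deformations inside $C_2$, the corresponding statement is proved in \cite[\S 5]{BS}. As there, we conclude by comparing tangent spaces with those of a smooth space of pencils. The Hilbert schemes of Abel-Jacobi and Abel-Prym curves are studied in \cite{LS}.

Our starting point is a standard remark: if $u$ deforms along $\eta$, then $\eta$ annihilates the projection to $U\otimes U$ of the kernel of
\[
U\otimes H^0(\omega_X)\longrightarrow H^0(\Omega_X\otimes\omega_X)
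\]
For each $Q\in I_2$ we construct an element of this kernel whose projection has symmetric part
\begin{equation}\label{E:lambda}
\lambda Q,\qquad \lambda:=\frac{e(d-e)}{d}\binom{d-2}{e-1}-h^0(L)\binom{d-4}{e-2}
\end{equation}
The number $\lambda$ is zero for a complete $g^1_4$ and positive as soon as $d\ge5$. The element is first written down fibre by fibre over the line of the pencil. To lift it to $U\otimes H^0(\omega_X)$ we need to know the sections of the pullback of $\O(1)$ to $X$, which we compute from the Pl\"ucker relations (Proposition \ref{P:sections}). For incomplete pencils we also need a correction term, which is supplied by a theorem of Paranjape and Ramanan.

Notation and the first properties of $X$ are collected in \S\ref{S:curve}. In \S\ref{S:diff} we describe the differentials on $X$ and turn relations among them into obstructions. The relation attached to a quadric is constructed in \S\ref{S:quadric}. In \S\ref{S:complete} we compute, for complete pencils, the sections along $X$ of the normal bundle of $W_e$. The two theorems are proved in \S\ref{S:proof1} and \S\ref{S:proof2}.

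\section{The subordinate curve}\label{S:curve}

Put $e'=d-e$. We view the pencil as a line $\ell\subset C_d$, and we let $f:C\to\ell$ be the associated morphism, so that $L=f^*\O_\ell(1)$. For a line bundle $A$ on $C$ we denote by $A^{[n]}$ the vector bundle on $C_n$ with fibre $H^0(A_{|D})$ at $D$. Recall that $\Omega_{C_n}=K^{[n]}$, and note that $A^{[d]}_{|\ell}=f_*A$.

The sum map $s:C_e\times C_{e'}\to C_d$ is finite and flat. We define $X$ as a scheme by $X=s^{-1}(\ell)$, and we let
\[
\pi:X\longrightarrow \ell
\]
be the projection. It is finite and flat, and \'etale away from the branch points of $f$. Hence $X$ is a reduced local complete intersection curve. Since the pencil has no base points, $V\otimes\O\to L^{[e]}$ has everywhere positive rank, and the first projection identifies $X$ with its degeneracy scheme in $C_e$. Likewise the second projection identifies $X$ with $X_{e'}(L,V)$. We write $A^{[e]}$ also for the restriction of this bundle to $X$.

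\begin{lemma}\label{L:emb}
In each of the following cases $h^0(D)=1$ for all $D\in X$, and therefore $u$ is an embedding:
\begin{itemize}
\item[(i)] $e$ is less than the gonality of $C$;
\item[(ii)] $V=H^0(L)$;
\item[(iii)] $C$ is not hyperelliptic, $e\le g-1$, $d\ge g+1$, and both $L\in\Pic^d(C)$ and $V\subset H^0(L)$ are general.
\end{itemize}
\end{lemma}

\proof The Abel-Jacobi map is an embedding on the open set $C_e^\circ\subset C_e$ where $h^0=1$. Case (i) is clear. In case (ii), $h^0(D)\le h^0(L(-p))=1$ for a suitable $p\in C$. In case (iii) the complement of $C_e^\circ$ has codimension $\ge2$ by Martens' theorem \cite[IV.5]{ACGH}. Hence the divisors containing one of its elements have codimension $\ge 2$ in $C_d$, and so in $|L|$. A general line of $|L|$ misses them. \qed

We fix an isomorphism $K_\ell\cong\O_\ell(-2)$. By a \emph{chart} we mean an affine coordinate $t$ on $\ell$, together with a trivialization of $\O_\ell(1)$ on the affine line which induces the trivialization $dt$ of $K_\ell$. We use the analytic topology for local statements.

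Over a point of a chart which is not a branch point, write the fibre of $f$ as $x_1+\cdots+x_d$. The fibre of $\pi$ consists of the divisors $x_I=\sum_{i\in I}x_i$, where \emph{$I$ always denotes a subset of $\{1,\dots,d\}$ with $e$ elements}. If $v$ is a local section of $\O_C$, $K$, $L$ or $KL$, we let $v_i$ be its value at $x_i$, computed by means of $dt$ and of the trivialization of $\O_\ell(1)$. We put $\tr(v)=\sum_iv_i$. For a differential $P$ in several variables, $P_{ij\cdots}$ is its value at $(x_i,x_j,\dots)$. Replacing an index by $I$ means summing it over $I$:
\[
v_I=\sum_{i\in I}v_i,\qquad P_{iI}=\sum_{j\in I}P_{ij},\qquad P_{II}=\sum_{i,j\in I}P_{ij}
\]
If $\varphi$ is a local section of $\O_X$, $\pi^*\O_\ell(1)$ or $\omega_X$, we write $\varphi(I)$ for its value at $x_I$. Since $K_\ell$ and $K_\ell(1)$ have no sections,
\begin{equation}\label{E:tr}
\tr(v)=0\qquad\hbox{for all } v\in U \hbox{ and all } v\in H^0(KL)
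\end{equation}

\begin{lemma}\label{L:wedge}
For every line bundle $A$ on $C$ the natural map
\[
\textstyle\bigwedge^ef_*A\longrightarrow\pi_*\det A^{[e]}
\]
is an isomorphism. If $H^0(AL^{-1})=0$ then $H^0(X,\det A^{[e]})=\bigwedge^eH^0(A)$.
\end{lemma}

\proof The map is the restriction to $\ell$ of a map $\bigwedge^eA^{[d]}\to s_*(\det A^{[e]}\boxtimes\O)$ of vector bundles of rank $\binom de$ on $C_d$. It suffices to check that this one is an isomorphism in codimension one. At reduced divisors this is clear. Near a divisor consisting of one double point and $d-2$ simple points, both sides are direct sums indexed by the subsets of the simple points with $e$, $e-1$ or $e-2$ elements. Up to twists, the map on these summands is respectively the identity of $\O$, the isomorphism of $A^{[2]}$ with the direct image of $A\boxtimes\O$ under $C\times C\to C_2$, and the identity of $\det A^{[2]}$.

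If $H^0(AL^{-1})=0$, then $f_*A$ is the direct sum of $H^0(A)\otimes\O_\ell$ and of line bundles of negative degree. This gives the second assertion. \qed

\begin{prop}\label{P:sections}
Every $\varphi\in H^0(X,\pi^*\O_\ell(1))$ is of the form $\varphi(I)=\sigma_I$ for a unique $\sigma\in H^0(L)$.
\end{prop}

\proof Fix a reduced fibre of $f$, a set $S$ of $e-2$ indices, and four more indices $a,b,c,k$. We write $Sab$ for $S\cup\{a,b\}$, and so on. The theta divisor of $\Pic^{g-1}(C)$ is irreducible and is not preserved by any non-zero translation. Hence there is a line bundle $A$ of degree $g-1+e$ such that
\[
H^0(A(-x_{Sab}))\ne0,\qquad H^0(A(-x_{Sac}))=H^0(A(-x_{Sbk}))=0
\]
Then $H^1(A)=0=H^0(AL^{-1})$, so that $f_*A\cong\O^{\oplus e}\oplus\O(-1)^{\oplus e'}$. Restriction to our fibre identifies $H^0(A)$ with an $e$-dimensional subspace $\Lambda\subset\C^d$. Its Pl\"ucker coordinates satisfy $p_{Sab}=0$ and $p_{Sac}\,p_{Sbk}\ne0$.

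By Lemma \ref{L:wedge}, multiplication by $\varphi$ is a map $\bigwedge^ef_*A\to(\bigwedge^ef_*A)(1)$. The image of the trivial summand has no component along the summands of $\bigwedge^ef_*A$ of degree $\le-2$. Therefore the vector with coordinates $\varphi(I)p_I$ lies in $\bigwedge^{e-1}\Lambda\wedge\C^d$, which is the tangent space at $p$ to the cone over the Grassmannian. Differentiate the Pl\"ucker relation
\[
p_{Sab}\,p_{Sck}-p_{Sac}\,p_{Sbk}+p_{Sak}\,p_{Sbc}=0
\]
along this vector. Since $p_{Sab}=0$ and $p_{Sak}\,p_{Sbc}=p_{Sac}\,p_{Sbk}\ne0$, we obtain
\[
\varphi(Sac)-\varphi(Sbc)=\varphi(Sak)-\varphi(Sbk)
\]
Hence $\delta_{ab}:=\varphi(Ra)-\varphi(Rb)$ is independent of the set $R$ of $e-1$ indices different from $a,b$. As $e-1\le d-3$, we have $\delta_{ab}+\delta_{bc}=\delta_{ac}$, so $\delta_{ab}=\sigma_a-\sigma_b$ for some numbers $\sigma_i$. Then $\varphi(I)-\sigma_I$ is independent of $I$, and it vanishes after adding a constant to the $\sigma_i$.

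Finally, the identities
\[
\sum_{I\ni i}\varphi(I)=\binom{d-2}{e-1}\sigma_i+\binom{d-2}{e-2}\sum_j\sigma_j,\qquad \sum_I\varphi(I)=\binom{d-1}{e-1}\sum_j\sigma_j
\]
show that the $\sigma_i$ are unique. They also show that, as the fibre varies, the $\sigma_i$ define a holomorphic section of $L$ which is bounded near the non-reduced fibres. It therefore extends to $C$. \qed

We shall also need two elementary sums. Put
\[
\alpha=\binom{d-2}{e-1},\qquad \beta=\binom{d-4}{e-2}
\]

\begin{lemma}\label{L:count}
\begin{itemize}
\item[(i)] If $\sum_iv_i=0$ then $\sum_{I\ni j}v_I=\alpha v_j$.
\item[(ii)] If the matrix $(P_{ab})$ has zero diagonal, and zero row and column sums, then for all $j,k$, distinct or not,
\[
\sum_{I\ni j,k}P_{II}=\beta\,(P_{jk}+P_{kj})
\]
\end{itemize}
\end{lemma}

\proof Let $n_r$ be the number of sets $I$ containing $r$ given indices. Then (i) follows from $n_1-n_2=\alpha$. For (ii) suppose first $j\ne k$ and put $p=P_{jk}+P_{kj}$. The entries $P_{ab}$ for which $\{a,b\}$ meets $\{j,k\}$ in two, one, zero elements add up to $p$, $-2p$, $p$ respectively, and $n_2-2n_3+n_4=\beta$. Summing the result over $k\ne j$ gives $(e-1)\sum_{I\ni j}P_{II}=0$, which is the case $j=k$. \qed

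\section{Differentials and obstructions}\label{S:diff}

Put $\K=f_*K$ and $\F=\pi_*\omega_X$. By duality for finite morphisms,
\begin{equation}\label{E:dual}
\K=\mathcal{H}om(f_*\O_C,K_\ell),\qquad \F=\mathcal{H}om(\pi_*\O_X,K_\ell)
\end{equation}
the pairings being given by summation over the fibre. Thus a section $\gamma$ of $\F$ over a punctured disc extends to the disc if and only if $\sum_I\psi(I)\gamma(I)$ is holomorphic for every local section $\psi$ of $\pi_*\O_X$.

\begin{lemma}\label{L:reg}
Let $\Delta$ be an open subset of a chart. Let $P$ be a holomorphic section of $K^{\boxtimes n}$ on $f^{-1}(\Delta)^n$ which vanishes whenever two of its arguments coincide. Then $I\mapsto P_{I\cdots I}$ is a section of $\F$ over $\Delta$.
\end{lemma}

\proof We work near a point $t_0\in\Delta$. Identify a neighbourhood of $f^{-1}(t_0)$ with a union of disjoint discs in $\C$, with coordinate $x$, and let $p$ be the coefficient of $P$ in this coordinate. By the preparation theorem $t(x)-t=w(x,t)\prod_k(x-x_k(t))$, where $w$ is a unit. Extend a local section $\psi$ of $\pi_*\O_X$ to a neighbourhood of $\pi^{-1}(t_0)$ in $C_e\times C_{e'}$. Then $\sum_I\psi(I)P_{I\cdots I}$ is obtained by substituting $x_k=x_k(t)$ in
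\[
\sum_I\psi(x_I,x_{I^c})\sum_{\substack{i_1,\dots,i_n\in I\\ \mathrm{distinct}}}
\frac{p(x_{i_1},\dots,x_{i_n})}{\prod_{a=1}^n\big[w(x_{i_a},t)\prod_{k\ne i_a}(x_{i_a}-x_k)\big]}
\]
Regard this as a function of the independent variables $t,x_1,\dots,x_d$. A factor $x_i-x_k$ occurs at most twice in each denominator. It occurs twice only if $i$ and $k$ are both among $i_1,\dots,i_n$, and then it divides the numerator. So the function has at most simple poles along the hyperplanes $x_i=x_k$. Being symmetric in the $x_i$, it is holomorphic. \qed

Away from the branch points, a section $T$ of $\K\otimes\F=\pi_*(\pi^*\K\otimes\omega_X)$ is given by its components $T_i(I)$, for $1\le i\le d$.

\begin{definition}\label{D:rel}
We call $T$ a \emph{relation} if, for every local section $h$ of $f_*\O_C$, both
\[
\sum_{i\in I}h_iT_i(I)\qquad\hbox{and}\qquad \sum_{i=1}^dh_iT_i(I)
\]
are sections of $\F$, and both vanish for $h=1$.
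\end{definition}

By (\ref{E:dual}), the regularity of the second sum just says that the $T_i(I)$ define a section of $\K\otimes\F$ also at the branch points. Relations form a module over $\pi_*\O_X$. Their name is justified by the next lemma, in which $m$ is the composition
\[
m:\ \pi^*\K=s^*\Omega_{C_d}{}_{|X}\longrightarrow \Omega_{C_e}{}_{|X}\longrightarrow\Omega_X
\]
The first arrow restricts a section of $K$ from a divisor of the pencil to a subdivisor. In particular the codifferential $U\otimes\O_X\to\Omega_X$ of $u$ factors through $m$.

\begin{lemma}\label{L:rel}
A relation is annihilated by $m:\pi^*\K\otimes\omega_X\to\Omega_X\otimes\omega_X$.
\end{lemma}

\proof Some care is needed because $\Omega_X$ may have torsion. Define $m'$ like $m$, using $C_{e'}$. Then $m+m'$ is the composition of $\tr:\pi^*\K\to\pi^*K_\ell$ with $\pi^*K_\ell\to\Omega_X$. Write $T=T'+T''$, where $T'$ keeps the components with $i\in I$ and $T''$ those with $i\notin I$. By Definition \ref{D:rel} and (\ref{E:dual}), both are sections of $\pi^*\K\otimes\omega_X$, and $\tr(T')=0$. The image of $T''$ in the locally free sheaf $\Omega_{C_e}{}_{|X}\otimes\omega_X$ vanishes generically, hence everywhere, since $X$ is reduced. So $m(T'')=0$, and similarly $m'(T')=0$. Therefore $m(T)=m(T')=-m'(T')=0$. \qed

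For a vector bundle $\mathcal{E}$ on $\ell$, let $\mathcal{E}^+$ be the sum of its summands of non-negative degree. It is the common kernel of all maps $\mathcal{E}\to\O_\ell(-1)$. By (\ref{E:dual}) and Proposition \ref{P:sections}:
\begin{equation}\label{E:plus}
\begin{array}{l}
\K^+=\{v\in\K:\ \tr(\sigma v)=0\ \hbox{ for all }\sigma\in H^0(L)\}\\[4pt]
\F^+=\{\gamma\in\F:\ \sum_I\sigma_I\gamma(I)=0\ \hbox{ for all }\sigma\in H^0(L)\}
\end{array}
\end{equation}

\begin{prop}\label{P:obs}
Let $T\in H^0(\K^+\otimes\F)$ be a relation, and assume that there is $Z\in U\otimes U$ such that
\begin{equation}\label{E:Z}
\sum_{I\ni j}T_i(I)=Z_{ij}\qquad\hbox{for all } i,j
\end{equation}
If $u$ deforms along $\eta$, then $\langle\eta,Z\rangle=0$.
\end{prop}

\proof Identify $H^1(\O_J)$ with $H^1(\O_C)=U^\vee$ by an Abel map. The pullback to $C_e$ of a class in $H^1(\O_J)$ is then obtained by pulling it back from $C$ to the universal divisor and taking the trace, as one checks on $C^e$. Hence $u^*:H^1(\O_J)\to H^1(\O_X)$ is induced by the map $f_*\O_C\to\pi_*\O_X$, $h\mapsto h_I$. Its Serre dual is induced by the transposed map
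\[
\rho:\F\longrightarrow\K,\qquad \rho(\gamma)_j=\sum_{I\ni j}\gamma(I)
\]
By Lemma \ref{L:reg} we also have a map $\iota:\K^+\to\F$, $v\mapsto v_I$. Lemma \ref{L:count}(i) gives $\rho\iota=\alpha\cdot\mathrm{id}$.

By (\ref{E:Z}) and (\ref{E:tr}) we have $\sum_I\sigma_IT_i(I)=\sum_j\sigma_jZ_{ij}=0$ for all $\sigma\in H^0(L)$. So $T\in H^0(\K^+\otimes\F^+)$. On $\ell$ the multiplication of sections of line bundles of non-negative degree is surjective. Therefore $T$ lifts to
\[
\widetilde T\in H^0(\K^+)\otimes H^0(\F^+)=U\otimes H^0(\omega_X)
\]
The tensor $Z'=(1\otimes\rho)\widetilde T-Z\in U\otimes U$ maps to zero in $H^0(\K^+\otimes\K^+)$. Subtracting $\alpha^{-1}(1\otimes\iota)Z'$ from $\widetilde T$, we obtain a lifting of $T$ such that $(1\otimes\rho)\widetilde T=Z$.

An extension $X_\ep\to J_\ep$ of $u$ gives a commutative diagram
\[
\begin{array}{ccccccccc}
0&\to&\O_X&\to&u^*(\Omega_{J_\ep}{}_{|J})&\to&U\otimes\O_X&\to&0\\
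&&\|&&\downarrow&&\downarrow\\
0&\to&\O_X&\to&\Omega_{X_\ep}{}_{|X}&\to&\Omega_X&\to&0
\end{array}
\]
The rows are exact, the second one because $X$ is reduced, and the class of the first row is $u^*\eta$. Tensor the diagram by $\omega_X$. The coboundary of the first row, followed by the trace $H^1(\omega_X)\to\C$, sends $\widetilde T$ to $\langle\eta,(1\otimes\rho)\widetilde T\rangle=\langle\eta,Z\rangle$. This coboundary factors through $H^0(\Omega_X\otimes\omega_X)$, where the image of $\widetilde T$ is $m(T)=0$. \qed

\section{The relation attached to a quadric}\label{S:quadric}

\emph{Throughout this section $d\ge5$.} We fix $Q\in I_2$ and regard it as a symmetric bidifferential $Q(x,y)$ on $C\times C$ vanishing on the diagonal. Put
\[
c=\frac{ee'}{d},\qquad \chi_i(I)=\begin{cases}\ \ e'/d& i\in I\\ -e/d& i\notin I\end{cases}
\]

\begin{lemma}\label{L:T0}
The components $T^0_i(I)=c\,Q_{iI}-\chi_i(I)\,Q_{II}$ define a relation over every chart.
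\end{lemma}

\proof Write $Q=\sum_a\omega^a\otimes\theta^a$ with $\omega^a,\theta^a\in U$, and let $hQ$ be the bidifferential $h(x)Q(x,y)$. The two sums of Definition \ref{D:rel} are
\[
c\,(hQ)_{II}-\frac{e'}{d}\,h_I\,Q_{II}\qquad\hbox{and}\qquad c\sum_a\tr(h\omega^a)\,\theta^a_I-\Big(h_I-\frac ed\,\tr(h)\Big)Q_{II}
\]
Since $h_I$ is a regular function on $X$, they are sections of $\F$ by Lemma \ref{L:reg}. They vanish for $h=1$ by the choice of $c$ and by (\ref{E:tr}). \qed

For a complete pencil $T^0$ is all we need. In general it does not lie in $\K^+\otimes\F$, and we correct it as follows.

\begin{lemma}\label{L:G}
For every $\tau\in H^0(KL)$ there is $G\in\bigwedge^2U\otimes H^0(KL)$, written $G(x,z;y)$ and skew in $x,z$, such that
\[
G(x,y;y)=\tau(y)\,Q(x,y)
\]
\end{lemma}

\proof Let $M$ be the kernel of the evaluation map $U\otimes\O_C\to K$, and consider the Koszul sequence
\[
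\textstyle 0\longrightarrow\bigwedge^2M\otimes KL\longrightarrow\bigwedge^2U\otimes KL\longrightarrow M\otimes K^2L\longrightarrow0
\]
We have to lift the section $y\mapsto\tau(y)Q(\cdot,y)$ of $M\otimes K^2L$. By the theorem of Paranjape and Ramanan \cite{PR}, $M$ is semistable, of slope $-2$. In characteristic zero exterior powers preserve semistability, so $\bigwedge^2M^\vee\otimes L^{-1}$ is semistable of slope $4-d<0$. It has no sections, and $H^1(\bigwedge^2M\otimes KL)=0$ by duality. \qed

Given $\tau$ and $G$ as in the lemma, put
\begin{equation}\label{E:E}
E(x,y,z)=\tau(x)Q(y,z)-\tau(y)Q(x,z)+G(x,z;y)
\end{equation}
Over a chart $L$ is trivialized, and $E$ is a differential in three variables.

\begin{lemma}\label{L:E}
The components $E_{iII}$ define a relation over every chart.
\end{lemma}

\proof By Lemma \ref{L:G} we have $E(x,y,y)=0$. Hence $E=\sum_a v^a(x)P^a(y,z)$, where the $v^a$ belong to the span of $U$ and $\tau$, and each $P^a$ vanishes on the diagonal. Therefore
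\[
\sum_{i=1}^dh_iE_{iII}=\sum_a\tr(hv^a)\,P^a_{II}
\]
is a section of $\F$, and it vanishes for $h=1$ by (\ref{E:tr}).

The total symmetrization of $E$ is zero: the first two terms of (\ref{E:E}) cancel, and $G$ is skew in $x,z$. If $E'$ is the symmetrization of $E$ in $y,z$, this reads
\[
E'(x,y,z)+E'(y,z,x)+E'(z,x,y)=0
\]
Putting $x=y$ we get $E'(y,y,z)=0$. So $h(x)E'(x,y,z)$ vanishes on all three diagonals, and $\sum_{i\in I}h_iE_{iII}=(hE')_{III}$ is a section of $\F$ by Lemma \ref{L:reg}. For $h=1$ it equals $E_{III}=0$. \qed

\begin{prop}\label{P:rel}
There are a relation $T\in H^0(\K^+\otimes\F)$ and an element $H\in\bigwedge^2U$ such that (\ref{E:Z}) holds with $Z=\lambda Q+H$, where $\lambda=c\alpha-h^0(L)\beta$ is the number defined in (\ref{E:lambda}).
\end{prop}

\proof The bundle $f_*\O_C$ is the direct sum of $\O_\ell$ and of its trace-free part, whose summands have negative degree. Exactly $r:=h^0(L)-2$ of them have degree $-1$. These summands, and the dual summands of $\K$, give sections $\sigma^1,\dots,\sigma^r\in H^0(L)$ spanning a complement of $V$, and sections $\tau^1,\dots,\tau^r\in H^0(KL)$, such that
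\[
\tr(\sigma^a)=0,\qquad \tr(\sigma^a\tau^b)=\delta_{ab}
\]
Let $G^a$ and $E^a$ be attached to $\tau^a$ as above, and define
\[
T_i(I)=c\,Q_{iI}-\chi_i(I)\,Q_{II}+\sum_{a=1}^r\sigma^a_I\,E^a_{iII}
\]
Under a change of chart the first two terms transform like sections of $K_\ell^2$, and the others like sections of $K_\ell^3(2)\cong K_\ell^2$. So, by Lemmas \ref{L:T0} and \ref{L:E}, $T$ is a global section of $\K\otimes\F$ and it is a relation.

We have $\sum_iT_i(I)=0$. Moreover, by (\ref{E:tr}), pairing $\sigma^b$ with an element of $U$ gives zero, and so
\[
\sum_i\sigma^b_iT_i(I)=-\sigma^b_I\,Q_{II}+\sum_a\sigma^a_I\,\tr(\sigma^b\tau^a)\,Q_{II}=0
\]
By (\ref{E:plus}), $T$ is a section of $\K^+\otimes\F$.

It remains to compute the sums (\ref{E:Z}). Since $\chi_i(I)+e/d$ is $1$ or $0$ according as $i\in I$ or not, Lemma \ref{L:count} gives
\[
\sum_{I\ni j}T^0_i(I)=(c\alpha-2\beta)\,Q_{ij}
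\]
For fixed $i$ and $a$, the matrix $(E^a_{ijk})_{j,k}$ has zero diagonal, and its row and column sums vanish by (\ref{E:tr}). Hence
\[
\sum_{I\ni j}\sigma^a_I\,E^a_{iII}=\beta\sum_k\sigma^a_k\,(E^a_{ijk}+E^a_{ikj})
\]
In its third variable $E^a$ belongs to $U$, so $\sum_k\sigma^a_kE^a_{ijk}=0$. On the other hand, by (\ref{E:E}),
\[
\sum_k\sigma^a_kE^a_{ikj}=-Q_{ij}+H^a_{ij}
\]
where $H^a\in\bigwedge^2U$ is the contraction of $G^a$ with the linear form $\tr(\sigma^a\,\cdot\,)$ on $H^0(KL)$. Adding up, we find
\[
Z=\big(c\alpha-(2+r)\beta\big)\,Q+\beta\sum_aH^a
\]
as required. \qed

\section{The case of complete pencils}\label{S:complete}

\emph{Throughout this section $C$ is not hyperelliptic and $V=H^0(L)$.} Then $d\le g+1$, and $X\subset C_e^\circ\subset J$ by Lemma \ref{L:emb}. If $A$ is a line bundle on $C$ such that $H^0(A)\otimes\O_X\to A^{[e]}$ is surjective, we denote the kernel by $\N_A^\vee$. Thus $\N:=\N_K$ is the restriction to $X$ of the normal bundle of $C_e^\circ$ in $J$.

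\begin{prop}\label{P:normal}
The natural map $U^\vee\to H^0(X,\N)$ is an isomorphism.
\end{prop}

\proof On a reduced fibre of $f$, the only linear relation among the $d$ forms $\omega\mapsto\omega_i$ on $U$ is that their sum is zero, because $h^0(L)=2$. An element of the kernel of $U^\vee\to H^0(\N)$ lies in the span of the forms indexed by $I$, for every $I$. So it can be written $\omega\mapsto\sum a_i\omega_i$, with $a_i$ constant on the complement of each $I$. Since $e'\ge2$ all the $a_i$ are equal, and the element is zero. It remains to prove that $h^0(\N)\le g$.

We first filter $\N$ by means of general points, as Green and Lazarsfeld do for kernel bundles on a curve \cite{GL}. Let $b=h^1(L)=g-d+1$, choose general points $p_1,\dots,p_b$, and put
\[
A_j=K(-p_1-\cdots-p_j),\qquad A=A_b,\qquad P=p_1+\cdots+p_b
\]
Then $H^0(AL^{-1})=0$, $h^0(A)=d-1$ and $h^0(L(P))=2$. If $D+D'\in\ell$ with $D\in X$, then $D'$ is not contained in the base divisor $P$ of $|L(P)|$, because the $p_j$ lie in distinct fibres of $f$. Hence $h^0(D+P)=1$, and all the bundles $\N_{A_j}$ are defined. The snake lemma gives exact sequences
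\[
0\longrightarrow\N_{A_j}^\vee\longrightarrow\N_{A_{j-1}}^\vee\longrightarrow\O_X(-X_{p_j})\longrightarrow0
\]
where $X_p=\{D\in X: D\ge p\}$. The divisor $X_{p_j}$ is a proper part of a reduced fibre of $\pi$, and $H^0(\pi^*\O_\ell(1))=V$ by Proposition \ref{P:sections}. Therefore $h^0(\O_X(X_{p_j}))=1$, and $h^0(\N)\le b+h^0(\N_A)$. Putting $W=H^0(A)$, we are reduced to showing that $W^\vee\to H^0(\N_A)$ is surjective.

Let $\nu\in H^0(\N_A)$. Compose it with the surjective Koszul map
\[
\textstyle\kappa:\bigwedge^{e+1}W\otimes\O_X\longrightarrow\N_A^\vee\otimes\det A^{[e]}
\]
and take sections. By Lemma \ref{L:wedge} we get a linear map $\Phi:\bigwedge^{e+1}W\to\bigwedge^eW$, which determines $\nu$. If $\nu$ comes from $W^\vee$, then $\Phi$ is the corresponding contraction. So we must show that $\Phi$ is always a contraction.

Let $R$ be an effective divisor such that $W'=H^0(A(-R))$ has dimension $e+1$. As $\N_A^\vee$ is a subbundle of $W\otimes\O_X$, the map $\kappa$ sends $\bigwedge^{e+1}W'$ into $\N_A^\vee\otimes\det A(-R)^{[e]}$. Lemma \ref{L:wedge}, applied to $A(-R)$, then gives
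\begin{equation}\label{E:Phi}
\textstyle\Phi(\bigwedge^{e+1}W')\subset\bigwedge^eW'
\end{equation}
Choose general points $q_1,\dots,q_{d-1}$ and a basis $w_1,\dots,w_{d-1}$ of $W$ such that $w_i(q_j)=0$ for $j\ne i$. Let $\partial_i$ be the contraction with the $i$-th coordinate, and let $w_S$ be the wedge product of the $w_i$, $i\in S$. By (\ref{E:Phi}), for $|S|=e+1$ we have
\[
\Phi(w_S)=\sum_{i\in S}\gamma_{S,i}\,\partial_iw_S,\qquad\gamma_{S,i}\in\C
\]
It suffices to prove that $\gamma_{S,i}$ does not depend on $S$. If $e'=2$ there is only one $S$. Otherwise take a set $S'$ of $e+2$ indices and a general point $q\in C$, and put $\partial_q=\sum_i w_i(q)\partial_i$. The multivector $\partial_qw_{S'}$ spans $\bigwedge^{e+1}W'$ for $R=q+\sum_{j\notin S'}q_j$. Hence $\partial_q\Phi(\partial_qw_{S'})=0$, by (\ref{E:Phi}). For distinct $i,j,k\in S'$, the coefficient of $\partial_k\partial_i\partial_jw_{S'}$ in this identity gives
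\[
\begin{array}{l}
(\gamma_{S'\setminus j,\,i}-\gamma_{S'\setminus k,\,i})\,w_jw_k+(\gamma_{S'\setminus k,\,j}-\gamma_{S'\setminus i,\,j})\,w_kw_i\\[3pt]
\qquad\qquad+\,(\gamma_{S'\setminus i,\,k}-\gamma_{S'\setminus j,\,k})\,w_iw_j=0
\end{array}
\]
on $C$. Now $w_i,w_j,w_k$ define the projection of the canonical curve from $g-3$ general points of it. By the general position theorem \cite[III.1]{ACGH} this projection is birational, so its image lies on no conic. Therefore $\gamma_{S'\setminus j,\,i}=\gamma_{S'\setminus k,\,i}$. Any two sets $S$ containing $i$ are linked by such exchanges, and the proof is complete. \qed

\section{Proof of Theorem \ref{T:main}}\label{S:proof1}

Assume that $u$ deforms along $\eta\in S^2U^\vee$, and let $Q\in I_2$. Since $\eta$ vanishes on $\bigwedge^2U$, Propositions \ref{P:obs} and \ref{P:rel} give
\[
\lambda\,\langle\eta,Q\rangle=0
\]
We have $(e-1)(e'-1)=ee'-(d-1)$ and $ee'\le d^2/4$. Therefore
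\[
\frac{c\alpha}{\beta}=\frac{ee'}{(e-1)(e'-1)}\cdot\frac{(d-2)(d-3)}{d}\ \ge\ \frac{d(d-3)}{d-2}=d-2+\frac{d-4}{d-2}>d-2
\]
On the other hand $h^0(L)\le d-2$. If $L$ is non-special this follows from $g\ge3$, and if $L$ is special it follows from Clifford's theorem and $d\ge5$. Hence $\lambda>0$, and $\eta$ annihilates $I_2$. The differential $H^1(T_C)\to S^2U^\vee$ of the Torelli map is the transpose of $S^2U\to H^0(K^2)$, so $\eta$ lies in its image. \qed

\begin{remarks}\label{R:sharp}\rm
(a) For a complete $g^1_4$ we have $c=1$, $\alpha=2$, $\beta=1$ and $\lambda=0$. This agrees with Recillas' construction, which shows that the hypothesis $d\ge5$ cannot be removed.

(b) When $u$ is not an embedding, its image can have more deformations than $u$. Let $C$ be general of genus $4$, let $V\subset H^0(K)$ be a general pencil, and take $e=3$. Let $\vartheta$ be an equation of $\Theta=W_3$, and let $\xi_1,\xi_2$ be invariant vector fields spanning $V^\perp\subset U^\vee$. The description of the Gauss map of $\Theta$ shows that $u(X)$ is the support of the complete intersection $\vartheta=\xi_1\vartheta=\xi_2\vartheta=0$. Both curves have six times the minimal class, so they coincide. Thus $u(X)$ follows $(J,\Theta)$ in every direction, while $u$ does not.
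\end{remarks}

\section{Proof of Theorem \ref{T:complete}}\label{S:proof2}

The normal sheaf of $f$ is a torsion sheaf of length $2g+2d-2$. Hence the deformations of $f$ with fixed target are unobstructed, of this dimension \cite[\S 3.4]{Se}. Dividing by $\mathrm{Aut}(\ell)$ and letting $B$ vary, we see that the deformation space of $(C,L,V,B)$ is smooth of dimension $3g+2d-5$. The construction of $X\subset J$ works in families, and defines the morphism in the statement. Since its source is smooth, it suffices to prove that it is bijective on tangent spaces.

Let $X_\ep\subset J_\ep$ be a first order deformation, with $J_\ep$ principally polarized. By Theorem \ref{T:main}, $J_\ep$ is the Jacobian of a deformation $C_\ep$ of $C$. By Noether's theorem $C_\ep$ is unique.

An extension $B_\ep$ of $B$ to $C_\ep$ defines an embedding $(C_\ep)_e^\circ\subset J_\ep$. Restricting its local equations to $X_\ep$ we obtain a map $\N^\vee\to\ep\O_X$, that is, a section of $\N$. If $B_\ep$ is modified by $v\in H^1(\O_C)=U^\vee$, this section changes, up to sign, by the image of $v$. By Proposition \ref{P:normal} there is a unique $B_\ep$ such that $X_\ep\subset(C_\ep)_e^\circ$.

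The curve $X$ is also the image of $X_{e'}(L,V)$ under the embedding
\[
C_{e'}^\circ\longrightarrow J,\qquad D'\mapsto LB^{-1}(-D')
\]
Apply Proposition \ref{P:normal} with $e'$ in place of $e$. We find a unique extension $L_\ep$ of $L$ such that $X_\ep$ is contained in the image of $(C_\ep)_{e'}^\circ$ under $D'\mapsto L_\ep B_\ep^{-1}(-D')$.

The two inclusions define an embedding $X_\ep\subset(C_\ep)_e\times(C_\ep)_{e'}$, the product being taken over $\C[\ep]$. The sum map sends $X_\ep$ to the fibre $\ell_\ep\subset(C_\ep)_d$ of the Abel-Jacobi map over $L_\ep$, whose closed fibre is $|L|=\ell$. Multiplication by $\ep$ is an injection $\O_\ell\to\O_{\ell_\ep}$, because $\O_\ell\to\pi_*\O_X$ is injective and $X_\ep$ is flat. So $\ell_\ep$ is flat over $\C[\ep]$, which means that all sections of $L$ extend to $L_\ep$. We have thus obtained a deformation of the pencil. Its subordinate curve $s^{-1}(\ell_\ep)$ contains $X_\ep$, and the two coincide because both are flat deformations of $X$.

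Therefore $X_\ep\subset J_\ep$ comes from a first order deformation of $(C,L,V,B)$. This deformation is unique, because $C_\ep$, $B_\ep$ and $L_\ep$ are. \qed

\end{document}
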